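# On the Turing Completeness of Ambient Calculi with One Movement Capability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the calculus of Mobile Ambients, processes compute by entering, leaving and dissolving named locations, using the capabilities *in*, *out* and *open*. Maffeis and Phillips proved that *in* and *out* suffice for Turing completeness, and left open the strength of the fragment with *in* and *open*. We prove that this fragment is not Turing complete, even with restriction and unrestricted replication. More generally, a set of capabilities gives a Turing complete pure calculus exactly when it contains both *in* and *out*. The proof is an algorithm that finds one maximal computation of a given process and determines its outcome. We then show that the fragment with *in* and *open* can still simulate counter machines if wrong computations are tolerated. Convergence is undecidable already without restriction, and termination is undecidable with restriction. The usual way of separating calculi, by deciding termination, therefore cannot give our result.

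## 1 Introduction

The ambient calculus of Cardelli and Gordon [5] is a standard model of mobile computation. A system is a tree of named locations, called ambients. An ambient can enter a sibling or leave its parent, and a process can dissolve an ambient next to it. The *pure* calculus has no communication, so these three operations are its only means of computing.

A series of papers has asked how much of the calculus is needed for Turing completeness. The pure calculus is Turing complete [5], and restriction can be removed [4, 8]. So can *open* [1, 9]. In the other direction, termination is decidable with *open* and restriction but no movement [4], and with *open* and *out* [9]. Maffeis and Phillips [9] left the remaining pair of capabilities, *in* and *open*, as an open problem:

*is the pure ambient calculus Turing complete when ambients cannot exit?*

There is good reason to expect that it is. With *in* one can build arbitrarily deep stacks of ambients, and with *open* one can take them apart. We show that the answer is nevertheless negative. Our contributions are the following.

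- **Separation theorem.** For every process that lacks *out*, or lacks *in*, one can compute a maximal computation and decide its outcome (Theorem 3.10). Hence a pure ambient calculus is Turing complete if and only if it has both movement capabilities (Theorem 3.11). The negative direction allows restriction and arbitrary replication, and it covers both criteria for encodings used in [9].
- **Weak simulation without restriction.** Using only *in* and *open*, we encode counter machines so that a machine halts exactly when its encoding has some finite computation (Theorem 4.1).
- **Undecidability of termination.** With restriction, it is undecidable whether a process using only *in* and *open* has an infinite computation (Theorem 5.1).

The reason for the separation is that, without *out*, a location cannot wait for the ambients inside it. If a step near the root is disabled, nothing done further down will enable it. A scheduler may therefore always serve the outermost location first. We prove that under this schedule unbounded nesting cannot be exploited. The two encodings show that other schedules can exploit it.

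**Structure of the paper.** Section 2 recalls the calculus and the criteria for Turing completeness. Section 3 gives the separation result, and Sections 4 and 5 give the two encodings. Section 6 discusses related work and concludes. The longer proofs are in the appendices.

## 2 Mobile Ambients: syntax and operational semantics

Processes and capabilities are given by

$$P ::= \mathbf 0 \;\big|\; n[P] \;\big|\; M.P \;\big|\; P\mid Q \;\big|\; (\nu n)P \;\big|\; {!P} \qquad\qquad M ::= \mathsf{in}\,n \;\big|\; \mathsf{out}\,n \;\big|\; \mathsf{open}\,n .$$

We omit trailing occurrences of $\mathbf 0$. Structural congruence $\equiv$ is the least congruence that includes α-conversion, makes $\mid$ associative and commutative with unit $\mathbf 0$, and satisfies

$$!P\equiv P\mid{!P},\qquad !\mathbf 0\equiv\mathbf 0,\qquad (\nu n)\mathbf 0\equiv \mathbf 0,\qquad (\nu n)(\nu m)P\equiv(\nu m)(\nu n)P,$$
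$$(\nu n)(P\mid Q)\equiv P\mid(\nu n)Q\ \ (n\text{ not free in }P),\qquad (\nu n)m[P]\equiv m[(\nu n)P]\ \ (n\ne m).$$

Reduction is generated by the following rules. It is closed under $\equiv$, parallel composition, restriction and ambients.

$$\begin{array}{lrcl}
(\text{In}) & n[\mathsf{in}\,m.P\mid Q]\mid m[R] &\to& m[\,n[P\mid Q]\mid R\,]\\
(\text{Out}) & m[\,n[\mathsf{out}\,m.P\mid Q]\mid R\,] &\to& n[P\mid Q]\mid m[R]\\
(\text{Open}) & \mathsf{open}\,n.P\mid n[Q] &\to& P\mid Q
\end{array}$$

In rule (In) we call the ambient $n$ the *mover* and the ambient $m$ the *target*. For $S\subseteq\{\mathsf{in},\mathsf{out},\mathsf{open}\}$, the fragment $\mathrm{MA}(S)$ consists of the processes whose capabilities are all of the kinds in $S$.

**Definition 2.1 (Computations and signals).** A *computation* is a maximal sequence of reductions. A process *terminates* if all its computations are finite, and *converges* if at least one is. A process *shows* $n$ if $n$ occurs free as the name of an ambient that is not under a prefix. It shows $n$ *at top level* if, moreover, that ambient is not inside another ambient. A computation shows $n$ (at top level) if one of its processes does.

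A *counter machine* $C$ has two counters $0,1$, both initially zero, and finitely many labels, including distinct labels $\ell_0$ (initial) and $\mathit{halt}$. Its *transitions* have the form $(\ell,o,x,\ell')$, where $x$ is a counter and $o\in\{\mathit{inc},\mathit{dec},\mathit{zero}\}$. The operation $\mathit{dec}$ requires a positive counter, and $\mathit{zero}$ requires a zero counter. No transition leaves $\mathit{halt}$. Every other label has either one $\mathit{inc}$ transition, or one $\mathit{dec}$ and one $\mathit{zero}$ transition on the same counter. So $C$ has a unique run, and it is undecidable whether this run reaches $\mathit{halt}$ [11].

**Definition 2.2 (Criteria).** An *encoding* computes from each machine $C$ a process $[\![C]\!]$ and a name $n$. We consider three criteria.

- **(T1)** If $C$ halts, every computation of $[\![C]\!]$ shows $n$ at top level. Otherwise none does.
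- **(T1′)** If $C$ halts, every computation of $[\![C]\!]$ shows $n$. Otherwise none does.
- **(T2)** If $C$ halts, every computation of $[\![C]\!]$ is finite. Otherwise none is.

A fragment is *Turing complete* if there is an encoding into it that satisfies (T1).

Criteria (T1) and (T2) follow [9], where completion is signalled by a top-level ambient. That paper also requires the result of the machine to be delivered. Dropping this requirement, and admitting the variant (T1′), only strengthens a negative result.

**Theorem 2.3 ([9]).** *There is an encoding into the restriction-free part of $\mathrm{MA}(\mathsf{in},\mathsf{out})$ that satisfies (T1) and (T2).*

It is convenient to present reduction on forests. A *configuration* is a finite forest of *items*. An item is either an ambient, whose children are again items, or a *thread* of the form $M.P$ or $!P$. The *locations* of a configuration are its root and its ambients. An item *lies in* its parent location, and *lies within* every location above it. The root has depth $0$, and an ambient lying in a location of depth $d$ has depth $d+1$.

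The *expansion* $\langle P\rangle$ is the configuration obtained by flattening parallel compositions and dropping $\mathbf 0$. Each restriction outside the threads is removed, and its name is replaced by a fresh *private* name. An *unfolding* adds a new copy of $\langle P\rangle$ next to a thread $!P$. A *step* $F\Rightarrow G$ consists of finitely many unfoldings followed by one of the three rules, with the continuation of the prefix expanded. A configuration is *stuck* if it has no step.

This is the usual normalisation of reduction. Read a configuration as a process by restricting its private names outermost. Then unfoldings preserve $\equiv$, and steps correspond exactly to reductions up to $\equiv$. A rule needs at most two copies of the body of any replication. Hence being stuck is decidable, and a configuration has a finite, computable set of successors up to $\equiv$.

## 3 Separation result

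We fix a process $P_0$ and consider the configurations reachable from $\langle P_0\rangle$. The proofs not given in this section are in Appendix A.

**Definition 3.1 (Embedding and pump).** We write $F\preceq G$ if $G$ is obtained from $F$ by renaming private names injectively and then adding items to any of its locations. A configuration $F$ is a *pump* if $F\Rightarrow^+G$ for some $G$ with $F\preceq G$.

The relation $\preceq$ is a decidable preorder.

**Lemma 3.2 (Replacement).** *Let $F\preceq G$ and $F\Rightarrow F'$. The same step can be performed on the copy of $F$ in $G$, giving $G'$ with $F'\preceq G'$. The added items take no part in the step, and an added item changes its location only if that location is opened.*

*Proof.* No rule requires the absence of an item. The new private names can be chosen fresh for $G$. ∎

So the steps of a pump can be repeated forever, and the resulting computation can be analysed.

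**Proposition 3.3.** *Suppose we are given steps $\langle P_0\rangle\Rightarrow^*A\Rightarrow^+A'$ with $A\preceq A'$. Repeating the steps from $A$ to $A'$ yields an infinite computation of $P_0$. It is decidable whether this computation shows a given name, and whether it shows it at top level.*

To find pumps, we compare the location of an item with its syntactic origin.

**Definition 3.4 (History tree and hosts).** Along a sequence of steps, every expansion creates one *node* for each position of the syntax tree of $P_0$ that it visits. The parent of a node is the node of the enclosing position. In particular, the body of a consumed prefix, and each copy of the body of a replication, becomes a child of the node of that thread. The nodes form the *history tree*.

We identify every item and every private name with the node that created it. Items keep their identity when they move. An ambient is a *host* if some item lying in it is not one of its descendants in the history tree.

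The history tree is no higher than the syntax tree of $P_0$, and only replications can have more than two children. From now on, "descendant" always refers to this tree.

**Lemma 3.5.** *Let $\langle P_0\rangle\Rightarrow^*F_0\Rightarrow^+F_1\Rightarrow^+\cdots$. If the number of hosts in $F_i$ is bounded, then $F_i\preceq F_j$ for some $i<j$.*

Only rule (In) can create a first host. This settles the fragment without *in*.

**Proposition 3.6.** *If $P_0\in\mathrm{MA}(\mathsf{out},\mathsf{open})$, then every infinite sequence of steps from $\langle P_0\rangle$ contains a pump.*

The same statement is false for $\mathrm{MA}(\mathsf{in},\mathsf{open})$, since it would make termination decidable, contrary to Theorem 5.1. There we have to choose the steps.

**Definition 3.7 (Levels and greedy sequences).** The *level* of a step is the depth of the location in which the consumed prefix lies. A location of $F$ is *active* if some step from $F$ consumes a prefix lying in it. A sequence of steps is *greedy* if each step

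1. has the least level among the available steps;
2. opens the mover of the preceding step, if the preceding step used (In) and such an opening has this least level;
3. performs only the unfoldings needed to produce its prefix and the ambients occurring in its rule.

For example, in $a[\mathsf{in}\,b]\mid b[\,]\mid\mathsf{open}\,b.Q$ the opening has level $0$ and the move has level $1$. A greedy sequence opens $b$ before $a$ can enter it. The next lemma expresses that a step enables nothing above its own level, and almost nothing at its own level.

**Lemma 3.8.** *Let $P_0\in\mathrm{MA}(\mathsf{in},\mathsf{open})$, let $F$ not be a pump, and let $F\Rightarrow G$ have level $d$. Let $b$ be an active location of $G$ of depth at most $d$. Then at least one of the following holds:*

1. *$b$ is an active location of $F$, of the same depth;*
2. *the step uses (In), $b$ is its target, and the mover can be opened in $b$ by a step from $G$.*

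**Proposition 3.9.** *If $P_0\in\mathrm{MA}(\mathsf{in},\mathsf{open})$, then every infinite greedy sequence from $\langle P_0\rangle$ contains a pump.*

The proof has two parts. If the sequence stays at one level forever, then eventually every mover is opened as soon as it arrives, and the number of hosts is bounded. Otherwise the activity sinks deeper and deeper. This is impossible, because a replication can never get inside an ambient that it has itself produced.

**Theorem 3.10.** *There is an algorithm which, given a process in $\mathrm{MA}(\mathsf{in},\mathsf{open})$ or $\mathrm{MA}(\mathsf{out},\mathsf{open})$ and a name $n$, outputs a finite description of one computation of the process. It also decides whether that computation is finite, whether it shows $n$, and whether it shows $n$ at top level.*

*Proof.* Enumerate the finite sequences of steps from $\langle P_0\rangle$. Stop at the first one that ends in a stuck configuration or has the form $\langle P_0\rangle\Rightarrow^*A\Rightarrow^+A'$ with $A\preceq A'$. A greedy sequence can be extended unless it ends in a stuck configuration, so the search stops by Propositions 3.6 and 3.9. In the first case we inspect the finite computation. In the second we apply Proposition 3.3. ∎

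**Theorem 3.11.** *The fragment $\mathrm{MA}(S)$ is Turing complete if and only if $S$ contains both $\mathsf{in}$ and $\mathsf{out}$. If it does not, no encoding into $\mathrm{MA}(S)$ satisfies any of (T1), (T1′) and (T2).*

*Proof.* The positive direction is Theorem 2.3. Suppose that $S$ lacks $\mathsf{in}$ or $\mathsf{out}$. Each of the three criteria allows us to tell whether $C$ halts from any single computation of $[\![C]\!]$. Applying Theorem 3.10 to $[\![C]\!]$ would therefore decide the halting problem. ∎

**Corollary 3.12.** *Termination is decidable for $\mathrm{MA}(\mathsf{out},\mathsf{open})$.*

*Proof.* If the process terminates, its finitely branching reduction tree is finite and can be explored. If it does not, it reaches a pump by Proposition 3.6, and a reachable pump proves that it does not terminate. We run both searches in parallel. ∎

Figure 1 summarises the results for the three pairs of capabilities.

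| Capabilities | Turing complete | Termination |
|---|---|---|
| in, out | yes [9] | undecidable [9] |
| in, open | no (Theorem 3.11) | undecidable (Theorem 5.1) |
| out, open | no (Theorem 3.11) | decidable (Corollary 3.12) |

**Figure 1.** Pure ambient calculi with restriction and replication.

## 4 Encoding counter machines without restriction

We now show that *in* and *open* can simulate a counter machine along a well-chosen computation, while no computation gives a wrong answer.

The encoding first builds a chain of nested *rooms*, one for each step of a guessed run. Each room is wrapped in a *door*. A *token* carrying the current label then travels down the chain, followed by the counters. The value $k$ of counter $y$ is represented by $k+1$ nested *ferries* $f_y$ around an ambient $z_y$. Each room removes some outer ferries and sends out a new one.

A room cannot check that the remaining part of a counter has boarded the new ferry. However, rooms are never opened, so anything that misses the ferry is left behind for good.

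Write $\mathit{Go}.P$ for $\mathsf{in}\,\mathit{door}.\mathsf{in}\,\mathit{room}.P$. A transition $t=(\ell,o,x,\ell')$ applies the operation $o$ to counter $x$, and the operation $\mathit{keep}$ to the other counter. The operation applied to counter $y$ determines a sequence of prefixes $\pi_y$ and a process $Q_y$:

| operation | $\pi_y$ | $Q_y$ |
|---|---|---|
| inc | empty | $\mathbf 0$ |
| keep | $\mathsf{open}\,f_y$ | $\mathbf 0$ |
| dec | $\mathsf{open}\,f_y.\mathsf{open}\,f_y$ | $\mathbf 0$ |
| zero | $\mathsf{open}\,f_y.\mathsf{open}\,z_y$ | $Z_y$ |

The encoding is as follows.

$$\begin{aligned}
Z_y&=z_y[\,!\mathsf{in}\,f_y\,]\qquad\qquad \mathit{Ferry}_y(Q)=f_y[\,\mathit{Go}.!\mathsf{in}\,f_y\mid Q\,]\\
\mathit{Tok}(\mathit{halt})&=\mathit{halt}[\,]\qquad\qquad \mathit{Tok}(\ell)=\ell[\,\mathit{Go}\mid w[\,]\mid{!\mathsf{open}\,w.w[\,]}\,]\quad(\ell\neq\mathit{halt})\\
\mathit{Stage}(t)&=\mathit{door}\big[\mathit{Go}\mid \mathit{room}[\mathsf{open}\,\ell.\pi_0.\pi_1.\mathsf{open}\,w.(\mathit{Tok}(\ell')\mid \mathit{Ferry}_0(Q_0)\mid \mathit{Ferry}_1(Q_1))]\big]\\
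\mathit{Start}&=\mathit{door}\big[\mathit{room}[\mathit{Tok}(\ell_0)\mid \mathit{Ferry}_0(Z_0)\mid \mathit{Ferry}_1(Z_1)]\big]\\
[\![C]\!]_1&=\mathit{Start}\mid g[\,]\mid\mathsf{open}\,g\mid\textstyle\prod_t\,!\mathsf{open}\,g.(g[\,]\mid \mathit{Stage}(t))
\end{aligned}$$

The loop on $w$ keeps the process running until the next token is issued. The doors ensure that a room cannot move after inheriting the thread $!\mathsf{in}\,f_y$ from an ambient it has opened.

### 4.1 Correctness

**Theorem 4.1.** *The following are equivalent:*

1. *$C$ halts;*
2. *some computation of $[\![C]\!]_1$ shows $\mathit{halt}$;*
3. *$[\![C]\!]_1$ converges.*

*Hence convergence is undecidable for restriction-free $\mathrm{MA}(\mathsf{in},\mathsf{open})$, even when only prefixed processes are replicated.*

The proof is in Appendix B.

## 5 Encoding counter machines with restriction

The process $[\![C]\!]_1$ never terminates, because it can build rooms forever. With restriction we can give an encoding in which every wrong choice leads to deadlock or is harmless.

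A counter is now a stack of *cells* at the root. Each cell has a private *key* $s[\,]$, and only the top cell holds its key. On an increment, the old top cell packs its key into a *parcel* $p$, and the new cell creates a *box* $b$ to receive it. A decrement opens the box and recovers the key.

Again the root cannot check that the parcel has entered the right box. We impose deadlines instead. Both cells create a private *window*, and both windows are dissolved before the increment ends. The key becomes usable only if the box enters the old cell's window $v$. The box releases a private *receipt* $r[\,]$ only if it enters the new cell's window $u$.

$$\begin{aligned}
\mathit{Instr}(\ell,o,x,\ell')&={!\mathsf{open}\,\ell}.(o_x[\,]\mid\mathsf{open}\,\mathit{ack}.\ell'[\,])\\
\mathit{Save}_x(s)&={!\mathsf{open}\,s}.\mathsf{open}\,\mathit{inc}_x.(\nu v)\big(p[\mathsf{in}\,b.\mathsf{in}\,v.s[\,]]\mid v[\,]\mid \mathit{new}_x[\,]\mid\mathsf{open}\,\mathit{mid}.\mathsf{open}\,v.\mathit{ack}[\,]\big)\\
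\mathit{Base}_x&=(\nu s)\big(s[\,]\mid \mathit{Save}_x(s)\mid{!\mathsf{open}\,s}.\mathsf{open}\,\mathit{zero}_x.(s[\,]\mid \mathit{ack}[\,])\big)\\
\mathit{Cell}_x&=(\nu s)(\nu r)(\nu u)\big(s[\,]\mid \mathit{Save}_x(s)\mid{!\mathsf{open}\,s}.\mathsf{open}\,\mathit{dec}_x.\mathsf{open}\,b.\mathsf{open}\,r.\mathit{ack}[\,]\\
&\qquad\qquad\qquad\quad\mid b[\mathsf{open}\,p.\mathsf{in}\,u.r[\,]]\mid u[\,]\mid\mathsf{open}\,u.\mathit{mid}[\,]\big)\\
[\![C]\!]_2&=\ell_0[\,]\mid\textstyle\prod_t \mathit{Instr}(t)\mid\prod_x(\mathit{Base}_x\mid{!\mathsf{open}\,\mathit{new}_x}.\mathit{Cell}_x)
\end{aligned}$$

### 5.1 Correctness

**Theorem 5.1.** *The following are equivalent:*

1. *$C$ halts;*
2. *some computation of $[\![C]\!]_2$ shows $\mathit{halt}$ at top level;*
3. *$[\![C]\!]_2$ terminates.*

*Hence termination is undecidable for $\mathrm{MA}(\mathsf{in},\mathsf{open})$, even when only processes of the form $\mathsf{open}\,n.P$ are replicated.*

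The proof is in Appendix C.

**Remark 5.2.** The criteria of Definition 2.2 quantify over all computations, with no fairness assumption, and this matters. Let $\tilde n$ be the free names of $[\![C]\!]_2$ other than $\mathit{halt}$. The process $g[\,]\mid{!\mathsf{open}\,g}.(g[\,]\mid(\nu\tilde n)[\![C]\!]_2)$ can start a fresh attempt at any time. If $C$ halts, then $\mathit{halt}$ can still be shown from every reachable state, and otherwise it is never shown. Theorem 3.11 says that this possibility of success cannot be turned into a guarantee.

## 6 Related work and conclusion

**Related work.** The question, the criteria and the positive half of Theorem 3.11 are due to Maffeis and Phillips [9]. Boneva and Talbot [1] also encode counter machines without *open*. Busi and Zavattaro [4] decide termination for *open* with restriction and replication, and Maffeis and Phillips [9] decide it for *open* with *out*. Corollary 3.12 treats these features together by the same general method. Busi and Zavattaro also show that termination for *open* with restriction becomes undecidable when recursion replaces replication. Our proofs depend on replication, through the bounded height of history trees.

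The search for a self-covering sequence comes from the theory of well-structured transition systems [6]. Well-quasi-orders on terms of bounded nesting, as in Lemma 3.5, were used for process calculi in [3, 4, 10]. Lemma 3.2 is a monotonicity property of the kind that Pugliese and Tiezzi [12] use for separation under the name of replacement freeness. The new ingredient is to apply such an order only along greedy sequences, where the number of hosts can be controlled. The distinction between faithful simulation and simulation along some computation is studied in [2, 3]. In the examples there, convergence is undecidable while termination is decidable. In $\mathrm{MA}(\mathsf{in},\mathsf{open})$ both are undecidable, and faithful simulation is still impossible.

**Conclusion.** A pure ambient calculus with replication is Turing complete exactly when ambients can both enter and exit. With only *in* and *open*, a process can build and use unbounded data structures, but it cannot force a scheduler to let it do so.

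We leave open whether termination is decidable for $\mathrm{MA}(\mathsf{in},\mathsf{open})$ without restriction. The encoding of Section 5 uses private names for its deadlines, while that of Section 4 uses a chain of rooms whose construction may diverge. Calculi with co-capabilities also need a separate study. There an ambient can decide when it is opened, and Lemma 3.8 fails.

## References

1. I. Boneva and J.-M. Talbot. When ambients cannot be opened. *Theoretical Computer Science* 333:127–169, 2005.
2. M. Bravetti and G. Zavattaro. On the expressive power of process interruption and compensation. *Mathematical Structures in Computer Science* 19(3):565–599, 2009.
3. N. Busi, M. Gabbrielli and G. Zavattaro. On the expressive power of recursion, replication and iteration in process calculi. *Mathematical Structures in Computer Science* 19(6):1191–1222, 2009.
4. N. Busi and G. Zavattaro. On the expressive power of movement and restriction in pure mobile ambients. *Theoretical Computer Science* 322(3):477–515, 2004.
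5. L. Cardelli and A. D. Gordon. Mobile ambients. *Theoretical Computer Science* 240(1):177–213, 2000.
6. A. Finkel and Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoretical Computer Science* 256:63–92, 2001.
7. G. Higman. Ordering by divisibility in abstract algebras. *Proceedings of the London Mathematical Society* (3) 2:326–336, 1952.
8. D. Hirschkoff, É. Lozes and D. Sangiorgi. Separability in the ambient logic. *Logical Methods in Computer Science* 4(3:4), 2008.
9. S. Maffeis and I. Phillips. On the computational strength of pure ambient calculi. *Theoretical Computer Science* 330(3):501–551, 2005.
10. R. Meyer. On boundedness in depth in the π-calculus. In *IFIP TCS 2008*, pages 477–489. Springer, 2008.
11. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
12. R. Pugliese and F. Tiezzi. Replacement freeness: a criterion for separating process calculi. *Journal of Logical and Algebraic Methods in Programming* 116, 2020.

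## A Omitted proofs for Section 3

### A.1 Proof of Proposition 3.3

Fix an embedding of $A$ in $A'$. By Lemma 3.2 we can run the loop in rounds $0,1,2,\dots$. Each round acts on a *working copy* of $A$ and turns it into a copy of $A'$. The image of the embedding in that copy is the next working copy. The other items become *idle* and take no part in any later step. In particular, an idle ambient is never opened.

Up to renaming of private names, every round creates the same items. So it suffices to inspect the initial steps and round $0$ to decide whether a name is shown.

For top level we must also follow the idle items, which may be carried to the root when their locations are opened. Suppose that an idle item starts a round in location $a$ of the working copy. By Lemma 3.2, where it ends the round depends only on $a$. It ends either in a location $h(a)$ of the next working copy, or in an idle ambient, which it never leaves.

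Thus $h$ is a partial function on the $L$ locations of $A$. It is the same in every round, and it fixes the root. If iterating $h$ from some location reaches the root, it does so within $L$ iterations. Hence, if any idle item ever reaches the root, the corresponding item that became idle at the end of round $0$ reaches it by the end of round $L$. It suffices to inspect the initial steps and rounds $0,\dots,L$. ∎

### A.2 Proof of Lemma 3.5

Let $K$ bound the number of hosts, and number the hosts of each $F_i$ with distinct numbers from $1,\dots,K$. Let $T_i$ be the history tree when $F_i$ is reached. Label each node of $T_i$ with:

- its position in $P_0$;
- its number, if it is a host of $F_i$;
- whether it is an item of $F_i$ and, if so, a description of the location in which it lies.

The description is "root", or the number of a host, or the position of an ambient that is not a host. In the last case the ambient is an ancestor of the item, so its position identifies it.

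There are finitely many labels, and the trees have bounded height. By Higman's lemma [7] and induction on the height, there are $i<j$ and an injection $e:T_i\to T_j$ preserving the root, parents and labels.

The map $e$ sends items to items. If an item $y$ lies in an ambient $a$, then $e(y)$ lies in $e(a)$. For a host $a$ this holds because host numbers are unique. For any other $a$ it holds because $e$ preserves ancestors and positions. Items at the root are sent to items at the root.

On restriction nodes, $e$ is an injective renaming of private names. A thread, or the name of an ambient, is determined by its position: each name bound above that position is replaced by the ancestor at the position of its binder. So the thread or ambient name at $e(y)$ is the renaming of the one at $y$. Hence $F_i\preceq F_j$. ∎

### A.3 Proof of Proposition 3.6

**Lemma A.1.** *Unfoldings create no hosts. The only ambient that can become a host by (In) is the target. The only one that can become a host by (Open) is the ambient in which the prefix lies. Neither (Open) nor (Out) creates a host in a configuration that has none.*

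*Proof.* A newly expanded ambient contains only its own descendants. The items produced by a thread descend from that thread, so they do not turn its location into a host. The only other way for a location to gain items is to receive the mover of (In), the contents of an opened ambient, or the ambient that exits in (Out). This proves the first three claims.

In the last two cases an item $y$ passes from an ambient $a$ to the location $b$ in which $a$ lies. Suppose there are no hosts and $b$ is not the root. Then $y$ descends from $a$ and $a$ descends from $b$, so $b$ does not become a host. ∎

The configuration $\langle P_0\rangle$ has no hosts. Without *in*, Lemma A.1 shows that no reachable configuration has any. Proposition 3.6 follows from Lemma 3.5. ∎

### A.4 Proof of Lemma 3.8

In the rest of this appendix, $P_0\in\mathrm{MA}(\mathsf{in},\mathsf{open})$.

**Lemma A.2.** *If $F$ is not a pump, then the prefix consumed by any step from $F$ lies in a location of $F$.*

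*Proof.* Otherwise it lies in an ambient $a$ created by the unfoldings of the step. Everything within $a$ is then new as well. The rule either opens a child of $a$ or moves $a$ into a sibling. In both cases no item of $F$ is consumed or moved. So the result $G$ satisfies $F\preceq G$, and $F$ is a pump. ∎

For Lemma 3.8, let $F'$ be the configuration obtained from $F$ by the unfoldings of the step. Every location of $G$ of depth at most $d$ is a location of $F'$ of the same depth. Exactly one of these locations gains items from the rule, and it has depth $d$. For (Open) it is the location of the prefix. For (In) it is the target, which gains only the mover.

If $b$ is the location of the prefix of (Open), then $b$ is active in $F$ by Lemma A.2, and we are in case 1. Suppose it is not.

Whether $b$ is active depends only on the threads and the names of the ambients lying in $b$ and in its parent. The parent of $b$, if there is one, has depth less than $d$ and has gained nothing. The location $b$ has gained nothing, except the mover if $b$ is the target.

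So either the step that makes $b$ active in $G$ opens the mover, which is case 2, or a step consuming a prefix in $b$ is already available from $F'$. Such a step, preceded by the unfoldings that lead to $F'$, is a step from $F$. By Lemma A.2, $b$ is then an active location of $F$. ∎

### A.5 Proof of Proposition 3.9

**Lemma A.3.** *Let $x$ be a replication in a reachable configuration. Every item descending from $x$ lies within the location in which $x$ lies.*

*Proof.* We use induction on the steps. Let $a$ be the location in which $x$ lies. New descendants of $x$ are produced by $x$ or by a thread descending from it, so they appear within $a$.

Rule (In) never takes an item out of an ambient within which it lies. If $a$ itself moves, it carries all these items along. If $a$ is opened, then $x$ and everything else within $a$ end up within the parent of $a$, which is the new location of $x$. Opening any other ambient takes nothing out of $a$. ∎

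Suppose that an infinite greedy sequence contains no pump. By Lemma A.2, the level of each step is the least depth of an active location. By Lemma 3.8, a step of level $d$ makes no location of depth less than $d$ active. So the levels never decrease, and there are two cases.

**Case 1: from some point on, all steps have the same level $d$.** Let $\mathit{Act}$ be the set of active locations of depth $d$ in the current configuration. By Lemma 3.8, an (Open) step adds nothing to $\mathit{Act}$. An (In) step removes the mover, whose depth becomes $d+1$, and adds at most the target. So $|\mathit{Act}|$ never increases, and it is eventually constant.

From then on, the target of each (In) step is active after the step and was not an active location before it. By Lemma 3.8 the mover can be opened in the target. This opening has level $d$, so the greedy sequence performs it next. The rest of the sequence therefore splits into *blocks*. Each block is a single (Open) step, or an (In) step followed by the opening of its mover.

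Let $X$ be the union of $\mathit{Act}$ and the set of hosts. We apply Lemmas 3.8 and A.1 to each kind of block.

- A single (Open) step takes place in a location of $\mathit{Act}$. Only that location can become a host, so nothing is added to $X$.
- A block of two steps destroys the mover, which was in $\mathit{Act}$ and hence in $X$. It adds at most the target to $X$.

So $|X|$ does not increase from one block boundary to the next. The number of hosts at these boundaries is bounded, and Lemma 3.5 gives a pump. This is a contradiction.

**Case 2: the levels tend to infinity.** A step of level $d$ neither opens nor changes the depth of any ambient of depth less than $d$. Call an ambient *permanent* if, from some point on, it is always present and has the same depth. For every $k\ge1$ there is a step of level greater than $k$. Its prefix lies within an ambient of depth $k$, and that ambient is permanent. So there are infinitely many permanent ambients.

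The history tree of the whole sequence has bounded height. Hence some node $x$ has infinitely many children whose subtrees contain permanent ambients. This node is a replication, and it is unfolded infinitely often. Choose a permanent ambient descending from $x$, and let $k$ be its final depth. By Lemma A.3, from some point on $x$ always lies in a location of depth less than $k$.

Now consider a greedy step of level $d$. By Lemma A.2 its prefix lies in a location $a$ of depth $d$ that existed before the step. The step unfolds only what is needed to produce the prefix, an ambient lying in $a$, or a sibling of $a$. So every replication it unfolds lies in a location of depth at least $d-1$.

Once the levels exceed $k$, the replication $x$ can therefore no longer be unfolded. This is again a contradiction. ∎

## B Omitted proofs for Section 4

**Proof of Theorem 4.1.** *(1) implies (2) and (3).* Let $t_1,\dots,t_m$ be the transitions of the halting run. Generate $\mathit{Stage}(t_1),\dots,\mathit{Stage}(t_m)$, and stop the generator using the thread $\mathsf{open}\,g$. For $i=m,\dots,2$, move the door of stage $i$ into the room of stage $i-1$. Then move the door of stage $1$ into the room of $\mathit{Start}$.

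Now execute the rooms in order. In each room, let the remaining part of each counter board the new ferry before that ferry leaves. By induction, the ferry leaving the $i$-th room represents the value of its counter after $i$ transitions. The last room issues $\mathit{Tok}(\mathit{halt})$. Every loop on $w$ has then been stopped, and after the last boardings the configuration is stuck.

*(3) implies (2).* Until $\mathit{Tok}(\mathit{halt})$ is issued, the most recent token has an ambient $w[\,]$ next to a thread $!\mathsf{open}\,w.w[\,]$. These lie either in the token or in the room that opened it. So the configuration is not stuck.

*(2) implies (1).* Doors and rooms are never opened. A room other than that of $\mathit{Start}$ does nothing until it opens a token, and it issues at most one token, after opening one. So the rooms that act form a single sequence $R_0,R_1,\dots$, where $R_0$ belongs to $\mathit{Start}$ and $R_{i+1}$ opens the token issued by $R_i$. Each of them creates at most one ferry for each counter, and only after opening all the ambients listed in its prefixes.

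We first show that rooms never move. Consider the computation up to the first move of a room. A door lying in a room has used up its prefixes $\mathit{Go}$, so it stays in that room. A token or ferry cannot move before using $\mathit{Go}$, which takes it from the room that created it through such a door. Hence the only token and ferries that enter the door of $R_{i+1}$ are those created by $R_i$.

The only $\mathsf{in}$ prefixes that $R_{i+1}$ can acquire come from threads $!\mathsf{in}\,f_y$. It acquires such a thread only after the $y$-ferry of $R_i$ has arrived in it. From then on it has no sibling named $f_y$, so it cannot move.

Call a nest of ambients *a truncation of $k$* if it consists of $k+1$ ambients $f_y$ around $z_y$, or of between $1$ and $k+1$ ambients $f_y$ with no ambient inside the innermost one. We prove the following by induction on $i$. If $R_i$ issues a token, then its label is the label of $C$ after $i$ transitions. Moreover, when the $y$-ferry of $R_i$ leaves, it is a truncation of the value $k$ of counter $y$ at that point of the run.

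This is clear for $R_0$. The room $R_{i+1}$ receives at most this one $y$-ferry, and nothing boards it after it has left $R_i$. Suppose that $R_{i+1}$ issues a token. Its transition starts at the correct label, since it has opened the token of $R_i$.

- If its operation on $y$ is $\mathit{zero}$, it has found $z_y$ directly inside the outer ferry, so $k=0$.
- If its operation on $y$ is $\mathit{dec}$, it has found two nested ferries, so $k\ge1$.

So its transition is the next transition of $C$. For $\mathit{zero}$, the new ferry contains exactly $Z_y$. For $\mathit{inc}$, $\mathit{keep}$ and $\mathit{dec}$, the room has removed zero, one and two ferries respectively. The new ferry leaves either with the whole remainder on board or empty. In each case it is a truncation of the new value.

An ambient named $\mathit{halt}$ is shown only when it has been issued as a token, and then $C$ halts. ∎

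## C Omitted proofs for Section 5

**Proof of Theorem 5.1.** A *round* starts when a label ambient is opened and ends when the next one is created. It issues one *request* $\mathit{inc}_x[\,]$, $\mathit{dec}_x[\,]$ or $\mathit{zero}_x[\,]$. The request is consumed at most once and leads to at most one $\mathit{ack}[\,]$, so rounds do not overlap.

A *cell* is an instance of $\mathit{Base}_x$ or $\mathit{Cell}_x$. It *holds its key* if $s[\,]$ lies at the root, or if $s[\,]$ has been opened and the resulting thread is waiting for a request.

Windows lie at the root and never move. Both windows of an increment round are opened before its acknowledgement is created. So a window exists only during the round that creates it. Boxes are opened only at the root, and only in decrement rounds.

*Claim. If both a key and a receipt are released in a box, then the key comes from the parcel created in the same round as the box.*

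A parcel reaches its prefix $\mathsf{in}\,v$ only after entering a box. It can be at the root again only when that box is opened in a decrement round, and by then $v$ is gone. A prefix $\mathsf{in}\,v$ lying at the root can never be consumed. So a key packed in a parcel is released only if a box opens the parcel and afterwards enters $v$.

Likewise, the receipt is released only if the box opens a parcel and afterwards enters $u$. A box opens at most one parcel. That opening happens after the parcel and the box have been created, and before either of $u$ and $v$ is dissolved. It therefore belongs both to the round that created the parcel and to the round that created the box. This proves the claim.

*Every computation follows the run of $C$.* We show that the following invariant holds whenever a label ambient is created:

- the labels created so far form an initial part of the run of $C$;
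- a counter with value $k$ has a stack of cells $c_0,\dots,c_k$, where $c_0$ is its base and $c_j$ was created while $c_{j-1}$ was the top cell;
- the boxes of $c_1,\dots,c_k$ are unopened;
- no cell of this counter other than $c_k$ holds a key, and $c_k$ holds at most one.

Only $c_k$ can consume the next request for this counter. There are three cases.

- A request $\mathit{zero}_x$ can be consumed only by the base, so $k=0$. The base regains its key.
- A request $\mathit{inc}_x$ uses up the key of $c_k$ and creates $c_{k+1}$, which holds its own key. The key in the new parcel cannot reach the root in this round.
- A request $\mathit{dec}_x$ cannot be consumed by the base, so $k\ge1$. The cell $c_k$ opens one box and then waits for its own receipt. Unless this is its own box and the receipt has been released in it, the round never ends. If the round does end, the claim shows that the only key that can have come out of the box is that of $c_{k-1}$. We remove $c_k$ from the stack.

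In each case, a round that ends performs the correct transition and restores the invariant.

*Some computation follows the whole run of $C$.* Choose the correct instruction in each round. Let the top cell open its key only once the request is present, using the matching thread. In an increment round, let the new parcel enter the new box and be opened there. Then move the box into $u$, open $u$, move the box into $v$, and open $\mathit{mid}$ and $v$. The box is now at the root and contains both the key and the receipt. In a decrement round, open the box of the top cell. With these choices every round ends, and the top cell of each counter always holds its key.

It follows that (1) and (2) are equivalent, and that $[\![C]\!]_2$ has an infinite computation if $C$ does not halt.

Finally, suppose that $C$ halts. Every computation then has finitely many rounds. Each round creates at most one label, one ambient $\mathit{new}_x$ and two keys. Every replicated thread begins by opening one of these ambients or one of the initial ones, so replicated threads are used only finitely often. Every other step consumes one of the finitely many remaining prefixes. Hence $[\![C]\!]_2$ terminates. ∎
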